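\documentclass[aps,pre,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Quenched free energy barriers in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The barriers around the minima of the Thouless-Anderson-Palmer (TAP) free energy of the Sherrington-Kirkpatrick model were estimated by Aspelmeier and Moore for free energies per spin $f\ge f_c$, where an annealed average can be used. Below $f_c$ the minima are correlated, and they suggested that the typical barrier might grow with the number of spins as $N^{1/3}$. We prove that at low temperatures it does not. In a typical sample, a typical minimum is joined to a state of lower free energy, or to a macroscopically different state, by a path on which the free energy rises by only $O(1)$. This holds on both sides of $f_c$, for all $f$ outside a set whose total length tends to zero with the temperature. The average is quenched, and the proof uses neither replicas nor an expansion about the minimum. It shows that deep minima, if they were typical, would obey cavity equations which have no solution. The result is an upper bound, and it does not apply to the pure states.
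\end{abstract}
\maketitle

\section{Introduction}

A metastable state can trap a system only if the barrier around it is large. For the Ising Sherrington-Kirkpatrick (SK) model \cite{sk} the metastable states are usually identified with the minima of the Thouless-Anderson-Palmer (TAP) free energy \cite{tap}. According to the calculations of Refs.~\cite{bm,abm} and the simulations of Ref.~\cite{cgp}, the number of minima is exponential in the number of spins $N$, and a typical one has an index-one saddle close by. The theory distinguishes two ranges of the free energy per spin $f$. Above a critical value $f_c$ the minima are uncorrelated and their number can be averaged directly over the bonds. Between $f_c$ and the equilibrium value $f_0$ this annealed average fails and replica symmetry is broken. As $T\to0$, $f_c\approx-0.672$ and $f_0\approx-0.763$ \cite{bm,mpv}.

Aspelmeier and Moore \cite{am} estimated the barriers by expanding the free energy to third order about a minimum. From annealed averages and finite size scaling they argued that the barriers decrease as $1/N^2$ for $f>f_c$ and are of $O(1)$ at $f_c$. They left the range $f<f_c$ open. In their leading scenario the typical barrier is of order $N^{1/3}$ throughout that range. In another, large barriers occur only as $f\to f_0$. The second agrees with the numerical estimate $B\sim(f-f_0)^{-1/3}$ for the particular minima which are found by iteration \cite{abbm}.

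The most recent progress is due to de Chirico and Leuzzi \cite{dl1,dl2}, who solved the two-group replica theory \cite{mlc} below $f_c$. They find one flat direction in the dominant states at every $f$. Their calculation sends $N\to\infty$ before the minimum and the saddle are allowed to merge. It therefore indicates a barrier which is $o(N)$, but it does not distinguish $O(1)$ from $N^{1/3}$. There is rigorous work on counting TAP solutions \cite{bcg,boursier}, and there are rigorous lower bounds on relaxation times \cite{sellke,openai}. We know of no proof of an upper bound on the barrier of a typical minimum in a typical sample.

In this paper we prove such a bound at low temperatures: the typical barrier is $O(1)$, whether $f$ lies above or below $f_c$. This rules out the $N^{1/3}$ scenario at these temperatures.

The idea behind the proof has a long history. The cavity method \cite{mpv} supposes that states survive when a spin is added. Cavagna, Giardina and Parisi \cite{cgpcav} and Rizzo \cite{rizzo} pointed out that the dominant TAP states are too fragile for this, and the replica solution which describes robust states is known to be unstable \cite{clpr}. We turn these observations into a proof by contradiction. A minimum with a large barrier does survive a change in the bonds of a few spins. If such minima carried a finite share of the weight, their cavity fields would have a smooth distribution, with a finite density at zero. That is incompatible with stability at low temperature, much as in the original argument of Ref.~\cite{tap}. The work lies in deriving the cavity equations without any information about the overlaps or the Hessian.

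In Sec.~\ref{TAP} we define the barrier and the quenched average, and in Sec.~\ref{results} we state the results. Sec.~\ref{cavity} gives the cavity equations and shows that they have no solution. Sec.~\ref{pure} describes what is left open. The number of minima is bounded in Appendix~\ref{count}, and the cavity equations are derived in Appendices~\ref{smooth}--\ref{limit}.

\section{The TAP equations and the escape barrier}
\label{TAP}

The bonds $J_{ij}=J_{ji}$ are independent Gaussian variables with mean zero and variance $1/N$, and $J_{ii}=0$. The TAP free energy on the cube $[-1,1]^N$, which we do not multiply by $\beta=1/T$, is
\begin{equation}
F(m)=-\frac12\,m\cdot Jm+T\sum_iI(m_i)-\frac{N\beta}{4}(1-q)^2 ,
\label{F}
\end{equation}
where $q=|m|^2/N$ and $I(x)=\frac{1+x}2\ln\frac{1+x}2+\frac{1-x}2\ln\frac{1-x}2$. Since $I'$ diverges at $\pm1$, every local minimum lies inside the cube and satisfies the TAP equations
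\begin{equation}
\kappa(m_i)+\theta m_i=(Jm)_i,\qquad
\kappa(x)=T\tanh^{-1}x,\qquad \theta=\beta(1-q).
\label{tapeq}
\end{equation}
The temperature is always taken below a sufficiently small absolute constant.

{\it Regular samples}

Let $J_S$ be the submatrix of $J$ on a set of sites $S$. We call a sample regular if, with operator norms,
\begin{equation}
\|J\|\le3,\qquad \max_{ij}|J_{ij}|\le N^{-1/3},\qquad
\|J_S\|\le T^{1/8}\ \text{ whenever }|S|\le T^{1/3}N .
\label{regular}
\end{equation}
The probability of this tends to one. The first two bounds are standard. For the third, a $\frac14$-net of the unit sphere gives $\mathrm{Prob}(\|J_S\|>t)\le2\cdot9^{|S|}e^{-Nt^2/16}$, and there are at most $(e/s)^{sN}$ sets of size $\lfloor sN\rfloor$.

Eq.~(\ref{tapeq}) implies $\theta|m|\le|Jm|$. In a regular sample every solution other than $m=0$ therefore has
\begin{equation}
\theta\le3 .
\label{theta3}
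\end{equation}
We write $\MM$ for the set of local minima with $\theta<4$. In a regular sample it contains all the minima except the unphysical paramagnetic one.

{\it The barrier}

For $\alpha\in\MM$ let $\CC(\alpha,h)$ be the connected component of $\{F<F(\alpha)+h\}$ which contains $\alpha$. For $r>0$ define
\begin{equation}
B_r(\alpha)=\sup\big\{h:\ F(m)\ge F(\alpha)\text{ and }|m-\alpha|\le r\sqrt N
\text{ for all }m\in\CC(\alpha,h)\big\}.
\label{Bdef}
\end{equation}
This is the height which must be climbed, along the best continuous path, either to reach a lower free energy or to change the magnetizations by a root mean square amount $r$.

The barrier of Ref.~\cite{am} is the height of the saddle through which one leaves the basin of $\alpha$. Below that height $\CC(\alpha,h)$ contains no point lower than $\alpha$. So $B_r(\alpha)\le b$ means that this saddle is at height at most $b$, or else that one can move a macroscopic distance at that height without meeting it. In the $N^{1/3}$ scenario neither is possible. There the softest curvature is of order $N^{-2/3}$, and a rise of $O(1)$ allows a displacement of order $N^{1/3}\ll\sqrt N$.

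{\it The quenched average}

We select the free energy with a positive weight $W(F)$, which may depend on $N$. The probability that a minimum has a property $A$ is
\begin{equation}
\PP(A)=\EE_J\bigg[\frac1Z\sum_{\alpha\in\MM}W(F(\alpha))\,\mathbf 1_A(J,\alpha)\bigg],
\qquad Z=\sum_{\alpha\in\MM}W(F(\alpha)).
\label{P}
\end{equation}
Samples with no minima contribute zero. The normalization is done inside the bond average, so rare samples cannot dominate, as they do in the annealed average when $f<f_c$.

\section{Barrier heights above and below $f_c$}
\label{results}

Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it There are absolute constants $c>0$ and $T_0>0$ with the following property. Fix $0<T<T_0$ and put $Y=c\sqrt{\ln\beta}$. For every $\epsilon>0$ there exist $r>0$ and $b<\infty$, independent of $N$, such that for all sufficiently large $N$
\begin{equation}
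\PP(B_r>b)\le\epsilon ,
\label{main}
\end{equation}
uniformly over the weights which satisfy $|\ln W(x)-\ln W(x')|\le Y|x-x'|$.}
\medskip

Equivalently, $\PP(B_{r_N}>b_N)\to0$ whenever $r_N\to0$ and $b_N\to\infty$, however slowly. The allowed weights include the flat weight $W=1$ and the weights $e^{-yF}$ with $|y|\le Y$ which are used in complexity calculations. We now give two ways of fixing $f$. Both use the bound $|\MM|\le9^N$, which holds with probability tending to one (Appendix~\ref{count}).

{\it A window around any free energy}

Take $W(F)=e^{-Y|F-Nf|}$, with $f$ arbitrary. Suppose that the sample has at least one minimum with $|F/N-f|\le1/Y$. The minima with $|F/N-f|>4/Y$ then carry a fraction at most $9^Ne^{-3N}\to0$ of the weight. Thus wherever minima exist, Eq.~(\ref{main}) describes minima within $4/Y$ of that free energy per spin.

{\it A sharp cutoff}

One can instead give equal weight to all minima with $F\le Nf$. In a regular sample every $\alpha\in\MM$ has $-2\le F(\alpha)/N\le0$, so only this range of $f$ matters.

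\medskip
\noindent{\bf Corollary.} {\it Let $T<T_0$, $\epsilon>0$, $r_N\to0$ and $b_N\to\infty$. Call $f\in[-2,0]$ exceptional if more than a fraction $\epsilon$ of the minima in $\MM$ with $F\le Nf$ have $B_{r_N}>b_N$. With probability tending to one, the exceptional values of $f$ have total length at most $5/Y$.}
\medskip

To prove this, let $\mathcal N(E)$ count the minima with $F\le E$. Consider the energies with $\mathcal N(E)\ge1$ for which $\mathcal N(E+t)>e^{Yt/2}\mathcal N(E)$ for some $t>0$. By the rising sun lemma, applied to the increasing function $\ln\mathcal N$, they have total length at most $(2/Y)\ln|\MM|\le4.4N/Y$. At any other $E=Nf$ with $\mathcal N(E)\ge1$, the weight $W(F)=e^{-Y(F-E)_+}$ gives
\begin{equation}
Z=\int_0^\infty Ye^{-Yt}\mathcal N(E+t)\,dt\le2\mathcal N(E).
\end{equation}
If such an $f$ is exceptional, the minima with $B_{r_N}>b_N$ carry at least a fraction $\epsilon/2$ of $Z$. By the Theorem this has a probability which tends to zero uniformly in $f$. The expected length of the set of such $f$ therefore tends to zero, and the Corollary follows.

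The resolution $4/Y$ and the length $5/Y$ both vanish as $T\to0$, whereas replica theory gives $f_c-f_0\to0.09$. At low temperature the bound thus covers all but a vanishing part of the range $f_0<f<f_c$. This comparison is the only use we make of the replica values.

\section{The cavity equations for minima with large barriers}
\label{cavity}

The Appendices establish the following statement. Angular brackets denote an average over the limiting distribution of the site magnetizations.

\medskip
\noindent{\bf Proposition.} {\it Let $T$ be below an absolute constant and let $Y\ge1$. Suppose that $\PP(B_r>b)>\epsilon>0$ along a sequence with $N\to\infty$, $r\to0$ and $b\to\infty$, for weights with $\ln W$ Lipschitz with constant $Y$. Then there are a random variable $m\in(-1,1)$, with $q=\langle m^2\rangle$ and $\theta=\beta(1-q)\le3$, and a real number $\chi$, such that the cavity field
\begin{equation}
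H=\kappa(m)-am,\qquad a=\chi-\theta ,
\label{cav}
\end{equation}
and the reaction coefficient $\chi$ have these properties.

{\rm(i)} The variable $z=H/\sqrt q$ has a density proportional to $e^{-z^2/2+L(z)}$, where $L$ is Lipschitz with constant $2Y$.

{\rm(ii)} $a\le T$.

{\rm(iii)} If $\theta>T^{1/16}$ and $\mathrm{Prob}(1-m^2\ge T^{3/2})<T^{1/3}/2$, then $\chi\le T^{1/8}$.}
\medskip

The usual cavity method would set $\chi=\theta$. We cannot do so, because soft modes might give a minimum an anomalous response. Properties (ii) and (iii) take the place of that assumption. The first says that a single spin is not bistable. The second says that a state in which nearly all spins are stiff responds weakly.

We now show that these properties are inconsistent. By (i), and because $1/2\le q\le1$, there is a number $\Lambda=e^{C_0Y^2}$, with $C_0$ an absolute constant, such that the density of $H$ is at most $\Lambda$ everywhere and at least $1/\Lambda$ on $[-1,1]$, and $\langle|H|\rangle\le\Lambda$. Choose $c$ in the Theorem so that $\Lambda\le\beta^{1/100}$. Take $T_0$ small enough that $Y\ge1$ and that the comparisons between powers of $T$ below are valid.

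{\it The Onsager term is not small}

By (ii), $|H|\ge T(\tanh^{-1}|m|-1)$. So $|H|\le T$, which has probability at least $2T/\Lambda$, implies $|m|\le\tanh2$. Hence
\begin{equation}
\theta=\beta\langle1-m^2\rangle\ge\frac{2}{\Lambda\cosh^22}>\frac1{8\Lambda}>T^{1/16}.
\label{thetalow}
\end{equation}

{\it Nearly all spins are stiff}

If $a<0$ then $|H|\ge|a||m|$, while $\langle|m|\rangle\ge1/2$. Together with (ii) this gives $|a|\le2\Lambda$. Since $\langle1-m^2\rangle\le3T$, the event $1-m^2\ge\sqrt T$ has probability at most $3\sqrt T$. If instead $T^{3/2}\le1-m^2\le\sqrt T$, then
\begin{equation}
|H+a\,\mathrm{sgn}\,m|\le T\ln(2\beta^{3/4})+|a|\sqrt T\le3\Lambda\sqrt T ,
\end{equation}
so $H$ lies in one of two short intervals. Altogether
\begin{equation}
\mathrm{Prob}(1-m^2\ge T^{3/2})\le15\Lambda^2\sqrt T<T^{1/3}/2 .
\end{equation}

{\it The contradiction}

Property (iii) now gives $\chi\le T^{1/8}$, and Eq.~(\ref{thetalow}) gives $-a\ge1/(16\Lambda)$. By Eq.~(\ref{cav}), $|m|\le1/2$ whenever $|H|\le1/(32\Lambda)$. It follows that
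\begin{equation}
1-q\ge\frac{3}{64\Lambda^2}>3T ,
\end{equation}
which contradicts $\theta\le3$. No sequence of the kind supposed in the Proposition exists, and this proves the Theorem.

\section{Pure states and other exceptional minima}
\label{pure}

The Theorem concerns typical minima and allows rare deep ones. Rare gapped configurations are indeed known to make the worst-case mixing time exponential in $N$ at low temperature \cite{sellke}. Selecting the pure states would require a weight whose logarithmic slope is of order $\beta$, far beyond our $Y$. So there is no conflict with the slow relaxation from equilibrium proved in Ref.~\cite{openai}, or with barriers of order $N^{1/3}$ between pure states.

The set $\MM$ is not restricted by Plefka's condition $x_p=1-\beta^2N^{-1}\sum_i(1-m_i^2)^2\ge0$ \cite{plefka}. The result is not caused by unphysical minima swamping $Z$, however. The proof bounds $Z$ from below only in Eqs.~(\ref{few}) and (\ref{Zlow}), and there it uses only minima within $r\sqrt N$ of a state counted in the numerator. It therefore applies unchanged if the numerator of Eq.~(\ref{P}) is restricted to $x_p\ge0$ and $Z$ to $x_p>-\delta$, for any fixed $\delta>0$.

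Two questions remain. We have not shown that the barriers tend to zero, so we do not test the rate $1/N^2$ proposed for $f>f_c$. And our $T_0$ is far below the transition temperature. We expect the Theorem to have an analogue throughout the spin glass phase, but we have no proof of this.

\appendix

\section{The number of minima}
\label{count}

On the region $\theta<4$ the vector $Jm$ is Gaussian with covariance $q\mathbf 1+mm^{\mathsf T}/N-2\,\mathrm{diag}(m_i^2)/N$, whose eigenvalues lie in $[1/3,2]$ for large $N$. By the Kac-Rice theorem \cite{aw} the stationary points are almost surely nondegenerate. Moreover $\EE|\MM|$ is the integral over $m$ of the density of $\nabla F(m)$ at zero, multiplied by the conditional mean of the Hessian determinant restricted to positive Hessians.

The determinant of a positive matrix is at most the product of its diagonal elements, which here are at most $4+T/(1-m_i^2)$. Also $|\kappa(m_i)+\theta m_i|\ge|\kappa(m_i)|$. Hence
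\begin{equation}
\EE|\MM|\le\bigg[\sqrt{\frac3{2\pi}}\int_{-1}^1\Big(4+\frac T{1-x^2}\Big)e^{-\kappa(x)^2/4}dx\bigg]^N
\le\bigg[\sqrt{\frac3{2\pi}}\,(8+2\sqrt\pi)\bigg]^N\le8^N .
\end{equation}
Markov's inequality gives $|\MM|\le9^N$ with probability tending to one.

We also need the absence of ties: almost surely, two local minima with $q>1/2$ and the same free energy are equal or opposite. To see this, let $Q$ be a finite union of closed boxes with rational corners. Then $\min_QF$ is concave in $J$, so it is differentiable almost everywhere. Where it is differentiable, all minimizers have the same products $m_im_j$ for $i\ne j$, and these determine $m$ up to sign. Two tied local minima are both minimizers over some such $Q$. The same argument applies when some $m_i$ are fixed at zero, or when a fixed potential is added to $F$.

\section{Smoothing the quenched weights}
\label{smooth}

From now on we follow the sequence in the Proposition. We fix an integer $d\ge10$ and put $R=2d^2$. The limit $N\to\infty$, to which $o(1)$ refers, is taken before $d\to\infty$. Constants $C$ may depend on $d$, $T$, $Y$ and the test functions, but not on $N$.

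The measure $\PP$ is invariant under permutations of the sites. The first $d$ sites therefore behave as a uniformly random sample of the sites of $\alpha$. We refer to this as sampling.

Call $\alpha$ \emph{deep} if $B_r(\alpha)>b$, the sample is regular and has no ties, and $\sum_{i\le d}|(J\alpha)_i|\le d^2$. By sampling, the extra conditions cost a probability of at most $3/d+o(1)$.

{\it A deep trap contains few minima}

The sets $\CC(\alpha,b)$ of different deep minima of one sample are disjoint. Indeed, if two of them met and $F(\alpha')\le F(\alpha)$, then $\alpha'$ would lie in $\CC(\alpha,b)$, which would force a tie. Let $n(\alpha)$ count the local minima in $\CC(\alpha,b)$ with $F<F(\alpha)+R$. Each has $\theta\le3+2\beta r<4$ and weight at least $e^{-YR}W(F(\alpha))$. Hence
\begin{equation}
\sum_{\alpha\ \mathrm{deep}}W(F(\alpha))\,n(\alpha)\le e^{YR}Z .
\label{few}
\end{equation}
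This has two consequences.

First, each of these minima differs from $\alpha$ by more than $1/d$ on at most $d^2r^2N$ sites. By sampling, outside an event of probability $d^3r^2e^{YR}=o(1)$,
\begin{equation}
|m_i-\alpha_i|\le1/d\quad\text{for all $i\le d$ and all $m$ counted by $n(\alpha)$.}
\label{noflip}
\end{equation}

Second, consider the shells $\CC(\alpha,h+4d)\setminus\CC(\alpha,h)$ for $h=R,R+4d,\dots$, up to $b-4d$. They are disjoint and their number diverges. A shell which contains a point with $F<F(\alpha)+R$ contains that point's whole component of $\{F<F(\alpha)+R\}$, and hence one of the minima counted by $n(\alpha)$. By Eq.~(\ref{few}) there is thus a nonrandom level $h$ such that, outside an event of probability $o(1)$,
\begin{equation}
F\ge F(\alpha)+R\quad\text{on }\CC(\alpha,h+4d)\setminus\CC(\alpha,h).
\label{shell}
\end{equation}
We fix this $h$, add Eq.~(\ref{shell}) to the definition of a deep minimum, and call $\CC(\alpha,h)$ its \emph{trap}.

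{\it Labels}

Write $m=(u,v)$, where $u$ holds the first $d$ magnetizations. The matrix $G=\sqrt N(J_{ij})_{i\le d<j}$ is standard Gaussian, with rows $g_i$. We condition on all the other bonds and write $\EE_G$ for the average over $G$. The free energy $F_G$ depends on $G$ only through the term $-u\cdot Gv/\sqrt N$. Thus on the whole cube
\begin{equation}
|F_G-F_{G'}|\le\|G-G'\|_*\equiv\sum_{i\le d}|g_i-g_i'| ,
\label{lip}
\end{equation}
and on the slice $u=0$ the free energy does not depend on $G$.

Shrinking the first $d$ components of a deep $\alpha$ to zero lowers the last two terms of Eq.~(\ref{F}). It raises the first by at most $d^2+3d/2<R$. The trap therefore meets the slice. Its lowest point $\gamma$ on the slice has $F(\gamma)<F(\alpha)+R$, and we call $\gamma$ the \emph{label} of $\alpha$. Labels are local minima on the slice, so they belong to a countable set which is independent of $G$. By Eq.~(\ref{shell}), $\gamma$ is also the lowest point of the slice in $\CC(\alpha,h+4d)$.

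Let $\alpha_1,\alpha_2$ be deep minima of samples $G_1,G_2$, with free energies $F_1,F_2$ and traps $\CC_1,\CC_2$. We claim that if $\|G_1-G_2\|_*<2d$ and the traps meet, then
\begin{equation}
|F_1-F_2|\le2d,\qquad \CC_2\subset\CC(\alpha_1,h+4d),\qquad
\CC_1\subset\CC(\alpha_2,h+4d),\qquad\gamma_1=\gamma_2 .
\label{match}
\end{equation}
Each component is taken in the sample of its own minimum. Suppose that $F_2\le F_1$. On the connected set $\CC_2$ we have $F_{G_1}<F_1+h+2d$, which gives the first inclusion. Then $F_1\le F_{G_1}(\alpha_2)\le F_2+2d$, which gives the second. The inclusions imply $F(\gamma_1)=F(\gamma_2)$, and there are no ties.

{\it The smoothed weights}

Let $A_\gamma$ be the bounded set of $G$ for which there is a deep minimum $\alpha$ with label $\gamma$. This minimum is unique because traps are disjoint. Put $p_\gamma(G)=W(F(\alpha))/Z$ on $A_\gamma$ and $p_\gamma=0$ elsewhere. The conditional probability that a minimum is deep and has a property $A$ is $\sum_\gamma\EE_G[p_\gamma\mathbf 1_A]$.

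We have no control over the variation of $p_\gamma$, since $Z$ includes fragile minima. We therefore define
\begin{align}
\bar\pi_\gamma(G)&=\sup_{\|G-G'\|_*<d}p_\gamma(G')\,e^{-2Y\|G-G'\|_*},\\
\pi_\gamma(G)&=\sup_{G'}\,p_\gamma(G')\,e^{-2Y\|G-G'\|_*}\big(1-2\|G-G'\|_*/d\big)_+ .
\end{align}
The function $\pi_\gamma$ is Lipschitz and has compact support. These weights satisfy
\begin{equation}
p_\gamma\le\pi_\gamma\le\bar\pi_\gamma,\qquad
|\nabla_{g_i}\pi_\gamma|\le2Y\pi_\gamma+\frac2d\bar\pi_\gamma\ \text{ a.e.},\qquad
\sum_\gamma\bar\pi_\gamma\le1 .
\label{pi}
\end{equation}

The first two relations follow from the definitions. For the third, fix $G$ and take finitely many labels, with $G_\gamma\in A_\gamma$ and $\ell_\gamma=\|G-G_\gamma\|_*<d$. Let $F_\gamma$ and $\CC_\gamma$ be the corresponding free energies and traps. By Eq.~(\ref{match}) the traps are disjoint.

Pick one of these labels, $\sigma$, and minimize $F_{G_\sigma}$ over the closure of each $\CC_\gamma$. By Eq.~(\ref{lip}) the minimum is within $\ell_\sigma+\ell_\gamma<2d$ of $F_\gamma$. On the rim of the trap $F_{G_\sigma}\ge F_\gamma+h-2d>F_\gamma+2d$. So each trap contains a member of $\MM$ for the sample $G_\sigma$, and
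\begin{equation}
Z(G_\sigma)\ge e^{-Y\ell_\sigma}\sum_\gamma W(F_\gamma)e^{-Y\ell_\gamma}.
\label{Zlow}
\end{equation}
Hence $p_\sigma(G_\sigma)e^{-2Y\ell_\sigma}\le W(F_\sigma)e^{-Y\ell_\sigma}/\sum_\gamma W(F_\gamma)e^{-Y\ell_\gamma}$. Summing over $\sigma$ and taking suprema proves the third relation.

\section{The distribution of the cavity fields}
\label{fields}

For a label $\gamma=(0,v_\gamma)$ put $e=v_\gamma/|v_\gamma|$ and $q_\gamma=|v_\gamma|^2/N$. Decompose
\begin{equation}
G=ze^{\mathsf T}+X,\qquad Xe=0 .
\end{equation}
Under $\EE_G$ the vector $z\in\mathbb R^d$ and the matrix $X$ are independent and standard Gaussian in their subspaces. The cavity fields are $H_i=(J\gamma)_i=\sqrt{q_\gamma}\,z_i$.

Integrating $\pi_\gamma z_i\tanh z_i$ by parts, and using Eq.~(\ref{pi}) and $|z|\le1+z\tanh z$, we obtain
\begin{equation}
\sum_\gamma\EE_G[\pi_\gamma|z_i|]\le2Y+3 .
\label{tight}
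\end{equation}
For a smooth function $\varphi$ of compact support let
\begin{equation}
S_\varphi=\frac1d\sum_{i\le d}\big[\varphi'(z_i)-z_i\varphi(z_i)-2Y|\varphi(z_i)|\big],
\end{equation}
and let $S_+$ be its positive part. Another integration by parts gives
\begin{equation}
\EE_G[\pi_\gamma S_+^2]=-\frac1d\sum_{i\le d}
\EE_G\big[\varphi(z_i)\,\partial_{z_i}(\pi_\gamma S_+)+2Y|\varphi(z_i)|\pi_\gamma S_+\big].
\end{equation}
The last term absorbs the contribution of $2Y\pi_\gamma$ in Eq.~(\ref{pi}), and $\partial_{z_i}S_+=O(1/d)$. Therefore
\begin{equation}
\sum_\gamma\EE_G[p_\gamma S_+^2]\le C_\varphi/d ,
\label{stein}
\end{equation}
with $C_\varphi$ independent of $d$ and $N$.

By Eq.~(\ref{tight}) and sampling, we may assume from here on that $\max_i|z_i|\le d^2$ and $\sum_{i\le d}\alpha_i^2\ge d/4$. This costs a probability of $O(1/d)$.

\section{Calculation of the reaction term}
\label{reaction}

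We next show that the reaction field on each of the $d$ spins is proportional to its magnetization, with a common coefficient. We need this also when one spin $i\le d$ is probed by a potential
\begin{equation}
V(m_i)=\tfrac12\lambda(m_i-\tau)^2,\qquad0\le\lambda\le d/2,\quad|\tau|<1 .
\end{equation}
Note that $0\le V\le d$. Let $\alpha^V$ minimize $F+V$ in the trap of $\alpha$.

{\it The free energy of a trap}

Fix $\gamma$ and $V$. If $\|G-G'\|_*<d$ for some $G'\in A_\gamma$, let $-\Phi(G)$ be the minimum of $F_G+V$ over the trap belonging to $G'$. It is attained away from the rim, since $h>3d$.

The value does not depend on the choice of $G'$. Given two choices $G_1$ and $G_2$, both traps contain $\gamma$, so Eq.~(\ref{match}) applies. The minimizer over $\CC_2$ has $F_{G_1}\le F_2+3d<F_1+R$, so by Eq.~(\ref{shell}) it lies in $\CC_1$. The same holds with the indices exchanged. Thus $\Phi$ is well defined on a neighborhood of the support of $\pi_\gamma$. It is locally a supremum of affine functions of $G$, and hence locally convex.

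Let $(u,v)$ be a minimizer. It satisfies $|v-v_\gamma|\le2r\sqrt N$. Put
\begin{equation}
s=e\cdot v/\sqrt N=\sqrt{q_\gamma}+O(r),\qquad y=Xv/\sqrt N ,
\end{equation}
and let $v_\perp$ be the part of $v$ orthogonal to $e$. Almost everywhere,
\begin{equation}
\nabla_z\Phi=su,\qquad\nabla_{X_j}\Phi=u_jv_\perp/\sqrt N,\qquad|\nabla_X\Phi|\le2r\sqrt d ,
\label{grad}
\end{equation}
where $X_j$ is row $j$ of $X$. The bonds among the first $d$ spins are $o(1)$, so the stationarity equations for $j\le d$ are
\begin{equation}
\kappa(u_j)+\theta u_j+\delta_{ij}V'(u_i)=sz_j+y_j+o(1).
\label{stat}
\end{equation}

{\it The reaction field $y$ is parallel to $u$}

For $j\ne k$ let $\omega=u_jy_k-u_ky_j$. By Eq.~(\ref{grad}), $\omega=X\cdot\xi$, where the vector field $\xi$ has only two nonzero rows,
\begin{equation}
\xi_k=\nabla_{X_j}\Phi,\qquad\xi_j=-\nabla_{X_k}\Phi .
\end{equation}
This field has zero divergence and $|\xi|\le Cr$.

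Let $0\le\zeta\le1$ be a smooth function of $(\nabla_z\Phi/\sqrt{q_\gamma},\,z)$ with compact support in $(-1,1)^d\times\mathbb R^d$. On its support $y$ is bounded, by Eq.~(\ref{stat}). If we use that equation to eliminate $y$ from $\omega$, the terms in $\theta$ cancel. So on this support $\omega=\Omega+o(1)$ uniformly, where $\Omega$ is a smooth function of $\nabla_z\Phi$ and $z$.

To justify the integrations by parts, replace $\Phi$ in $\xi$, $\zeta$ and $\Omega$ by its convolution with a narrow smooth kernel. This preserves local convexity and the gradient bounds. The estimates below hold in the limit superior as the width goes to zero at fixed $N$. Terms without second derivatives converge in that limit by dominated convergence.

Let $\eta(z)\ge0$ be a smooth cutoff which equals one wherever $\zeta$ can be nonzero. Define
\begin{equation}
M=\EE_G\bar\pi_\gamma,\qquad
L_z=\EE_G[\pi_\gamma\eta\nabla_z^2\Phi],\qquad
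L_X=\EE_G[\pi_\gamma\zeta^2\nabla_X^2\Phi],
\end{equation}
where $\nabla^2$ is the Laplacian. By convexity both Laplacians are nonnegative, and the mixed block of the Hessian has norm at most $(\nabla_z^2\Phi\,\nabla_X^2\Phi)^{1/2}$. Integration by parts in $z$, with Eq.~(\ref{pi}), gives $L_z\le CM$. Integration by parts in $X$, with $X\cdot\nabla_X\Phi=u\cdot y$ and the Cauchy-Schwarz inequality, gives
\begin{equation}
L_X=\EE_G\big[\pi_\gamma\zeta^2X\cdot\nabla_X\Phi-\nabla_X(\pi_\gamma\zeta^2)\cdot\nabla_X\Phi\big]
\le CM+Cr\sqrt{L_zL_X}.
\end{equation}
Hence $L_X\le CM$ as well. Since $\xi$ has no divergence,
\begin{equation}
\EE_G[\pi_\gamma\zeta^2\Omega\,X\cdot\xi]=\EE_G[\xi\cdot\nabla_X(\pi_\gamma\zeta^2\Omega)]
\le CrM+Cr\sqrt{L_zL_X}\le CrM .
\end{equation}
The constants are uniform in $\gamma$ and in the conditioned bonds. Summing over labels with Eq.~(\ref{pi}), we obtain
\begin{equation}
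\sum_\gamma\EE_G[p_\gamma\zeta^2\omega^2]=o(1).
\label{parallel}
\end{equation}

{\it The cavity equation}

First take $V=0$, so that $(u,v)=\alpha$ on $A_\gamma$. For a deep minimum $|\kappa(u_j)|\le d^2$, so we can choose $\zeta=1$ on all the cases retained. Eq.~(\ref{parallel}) then shows that, in probability,
\begin{equation}
y=\chi u+o(1),\qquad\chi\equiv u\cdot y/|u|^2 .
\label{chi}
\end{equation}

Now take $V\ne0$. The point $\alpha^V$ is within $r\sqrt N$ of $\alpha$, and its definition singles out only the site $i$. By sampling, $\alpha^V_j=\alpha_j+o(1)$ for the other $j\le d$. By Eq.~(\ref{stat}) their reaction fields $y_j$ also change by $o(1)$. On the event $|\alpha_i^V|\le1-1/d$, Eq.~(\ref{parallel}) again makes $y$ proportional to $u$, and the other spins force the coefficient to be $\chi+o(1)$. Therefore, in probability,
\begin{equation}
\kappa(\alpha^V_i)+(\theta-\chi)\alpha^V_i+V'(\alpha_i^V)=H_i+o(1)
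\qquad\text{if $V=0$ or $|\alpha_i^V|\le1-1/d$.}
\label{cavV}
\end{equation}
Here $\theta$ and $\chi$ are those of the unperturbed minimum.

\section{An upper bound on $\chi$}
\label{stiff}

Suppose that a deep minimum $\alpha=(u,v)$ has $\theta\ge T^{1/16}$, and that at most $T^{1/3}N/2$ sites have $1-\alpha_j^2\ge T^{3/2}$. We show that on this event, in probability,
\begin{equation}
\chi\le T^{1/8}+o(1).
\label{chismall}
\end{equation}
Following Ref.~\cite{abm}, we treat the Onsager coefficient as a free parameter $t$. For $|t-\theta|\le2\beta r$ define
\begin{equation}
F^{(t)}(m)=-\tfrac12m\cdot Jm+T\sum_jI(m_j)+\tfrac12t|m|^2 .
\end{equation}
Its Hessian is $D-J$, where $D$ is diagonal with $D_j=t+T/(1-m_j^2)$.

Let $|m-\alpha|\le\sqrt{rN}$. Every site has $D_j\ge T^{1/16}/2$. Let $S$ consist of the sites with $1-\alpha_j^2\ge T^{3/2}$ or $|m_j-\alpha_j|>T^{3/2}/2$. Then $|S|\le T^{1/3}N/2+o(N)$, and $D_j\ge T^{-1/2}/2$ outside $S$. Splitting $J$ into blocks and using Eq.~(\ref{regular}),
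\begin{equation}
\|D^{-1/2}JD^{-1/2}\|\le2T^{1/16}+12T^{7/32}+6T^{1/2}\le\tfrac12 .
\end{equation}
Thus $D-J\ge D/2\ge T/2$ throughout this ball.

Since $\nabla F^{(t)}(\alpha)=(t-\theta)\alpha$, strong convexity gives a unique stationary point $m(t)$ in the ball, at a distance $O(r\sqrt N)$ from $\alpha=m(\theta)$. It satisfies $|dm/dt|\le2\beta\sqrt N$. Integrating over $t$,
\begin{equation}
\sum_i\sup_t\Big[|m_i(t)-\alpha_i|^2+|(Jm(t)-J\alpha)_i|^2\Big]\le Cr^2N .
\label{curve}
\end{equation}
By sampling, the terms with $i\le d$ are $o(1)$ in probability.

Now take $t=\beta(1-q_\gamma)$, which is in the allowed range, and write $m(t)=(\tilde u,\tilde v)$. Both $m(t)$ and the label $\gamma$ make $F^{(t)}$ stationary with respect to $v$. Subtracting the two sets of equations gives, on the sites $j>d$,
\begin{equation}
(\bar D-J)(\tilde v-v_\gamma)=x,\qquad x=G^{\mathsf T}\tilde u/\sqrt N .
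\end{equation}
Here $\bar D$ is the average of $D$ on the segment between the two points, so $\bar D-J\ge\bar D/2$.

Let $S$ now be the union of the sets for the two endpoints. Eq.~(\ref{regular}), applied to $S\cup\{1,\dots,d\}$, gives $\sum_{j\in S,\,j>d}x_j^2\le T^{1/4}|\tilde u|^2$. Also $|x|\le3|\tilde u|$. Hence $|\tilde v-v_\gamma|\le C$ and
\begin{equation}
x\cdot(\tilde v-v_\gamma)\le2\sum_{j>d}x_j^2/\bar D_j
\le\big(4T^{3/16}+36T^{1/2}\big)|\tilde u|^2\le T^{1/8}|\tilde u|^2 .
\end{equation}
Finally $y=G(v-v_\gamma)/\sqrt N+O(r|z|)$. By Eq.~(\ref{curve}) it follows that $\tilde u=u+o(1)$ and $\chi|u|^2=u\cdot y=x\cdot(\tilde v-v_\gamma)+o(1)$. This proves Eq.~(\ref{chismall}).

\section{Proof of the Proposition}
\label{limit}

{\it Passing to the limit}

Let $d\to\infty$ sufficiently slowly with $N$. Use a countable dense family of test functions $\varphi$, and the potentials with integer $\lambda$ and rational $\tau$. By a diagonal argument, Eqs.~(\ref{noflip}), (\ref{cavV}) and (\ref{chismall}) and the bounds $S_\varphi\le o(1)$ hold together, for every $i\le d$ and for growing finite lists of $\varphi$ and $V$, outside an event of vanishing probability. By sampling we may also require that the empirical distribution of $\alpha_1,\dots,\alpha_d$ approaches that of all the $\alpha_i$. By Eq.~(\ref{tight}), the condition $d^{-1}\sum_i|z_i|\le2(2Y+3)/\epsilon$ costs a probability of at most $\epsilon/2$.

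Since $\PP(B_r>b)>\epsilon$, for each large $N$ in the sequence there is a sample with a deep minimum that meets all these requirements. Fix one. Along a subsequence the empirical distribution of the pairs $(\alpha_i,z_i)$, $i\le d$, converges to that of a pair $(m,z)$. We have $|m|<1$ because $\sum_i\kappa(\alpha_i)^2\le9N$. A positive fraction of the $d$ sites have $|\alpha_i|\ge1/2$ with $\kappa(\alpha_i)$ and $z_i$ bounded. So $\chi$ is bounded, by Eq.~(\ref{cavV}), and we may assume that it converges.

Eq.~(\ref{cavV}) with $V=0$ now gives Eq.~(\ref{cav}), and Eq.~(\ref{chismall}) gives property (iii). The bounds on $S_{\pm\varphi}$ become
\begin{equation}
|\langle\varphi'(z)-z\varphi(z)\rangle|\le2Y\langle|\varphi(z)|\rangle .
\end{equation}
The law $\varrho$ of $z$ therefore satisfies $\varrho'+z\varrho=L'\varrho$ in the sense of distributions, for some function $L'$ with $|L'|\le2Y$. Integrating gives property (i).

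{\it A single spin is not bistable}

Suppose that $a>T$. Then
\begin{equation}
U(t)=TI(t)-\tfrac12at^2
\end{equation}
is a double well, with minima at $\pm t_0$ for some $0<t_0<1$. By (i) we can choose a site $i\le d$ with $H_i\to0$. We show that $U$ is, up to a constant, the free energy profile of this spin within the trap.

The field $(J\alpha)_i=H_i+\chi\alpha_i+o(1)$ is bounded. Changing $\alpha_i$ alone therefore raises $F$ by at most a constant $C_1$, independent of $N$ and $d$, and does not leave the trap. Comparing $\alpha^V$ with the point obtained by setting $\alpha_i=\tau$ gives $\lambda(\alpha_i^V-\tau)^2/2\le C_1$. Fix $\tau_1\in(t_0,1)$. We can then fix an integer $\lambda>a$ so large that $\alpha_i^V$ stays away from $\pm1$ for all $|\tau|\le\tau_1$.

By Eq.~(\ref{cavV}), for rational $\tau$ in this range $\alpha_i^V$ converges to $t(\tau)$, the minimizer of the strictly convex function $U+V$. Let
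\begin{equation}
\psi_N(\tau)=\min_{\CC(\alpha,h)}(F+V)-F(\alpha).
\end{equation}
The function $\psi_N-\lambda\tau^2/2$ is concave, with slope $-\lambda\alpha_i^V$. So $\alpha_i^V$ is monotone in $\tau$, and it converges to $t(\tau)$ for all $|\tau|<\tau_1$. Integrating the slope, along a subsequence,
\begin{equation}
\psi_N(\tau)\to c_1+\min_t\,[U(t)+V(t)]
\end{equation}
for some constant $c_1$.

Every $t\in[-t_0,t_0]$ equals $t(\tau)$ for some $|\tau|\le t_0$. For this $\tau$, every point of the trap with $m_i=t$ has
\begin{equation}
F-F(\alpha)\ge\psi_N(\tau)-V(t)=c_1+U(t)+o(1),
\label{profile}
\end{equation}
while $\alpha^V$ has $m_i=t+o(1)$ and attains this value up to $o(1)$.

Now minimize $F$ over the part of the closed trap where $m_i\ge t_0/2$. The choice $\tau=t_0$ supplies a point there with $F-F(\alpha)=c_1+U(t_0)+o(1)$, and this is at most $2\lambda<R\le h$. So the minimizer is not on the rim. By Eq.~(\ref{profile}) it is not on the face $m_i=t_0/2$ either, since $U(t_0/2)>U(t_0)$. It is therefore a local minimum of $F$ counted by $n(\alpha)$. In the same way there is one with $m_i\le-t_0/2$. One of the two differs from $\alpha$ by at least $t_0/2$ at site $i$, which contradicts Eq.~(\ref{noflip}). Hence $a\le T$. This is property (ii), and it completes the proof.

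\end{document}
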